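\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage[margin=2.5cm]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\G{{\Gamma}}
\def\La{{\Lambda}}
\def\g{{\gamma}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Re{\mathrm{Re}}
\def\Im{\mathrm{Im}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Inner products of $L$-function kernels on Fuchsian groups}
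\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For the modular group, Diamantis and O'Sullivan expressed the inner product of two $L$-function kernels through a product of two Eisenstein series. We prove such an identity for all congruence groups, all Hecke correspondences and all integer weights $k\gqs 1$. We then show that this range is exact: on an arbitrary Fuchsian group with cusps, an identity of this kind exists only for Hecke operators acting on congruence forms.
\end{abstract}

\section{Introduction}
\subsection{Background}
Write $z=x+iy\in\HH$ and $e(z)=e^{2\pi iz}$. Let $\G$ be a Fuchsian group of the first kind with cusps at $0$ and $\infty$. For $f\in S_k(\G)$ put
$$
L^*(f,s):=\int_0^\infty f(iy)y^{s-1}\,dy=(2\pi)^{-s}\G(s)L(f,s),\qquad f^\rho(z):=\overline{f(-\bar z)}.
$$
The kernel of the $L$-function is the form $\cD_\G(s)\in S_k(\G)$ determined, for each $s\in\C$, by
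$$
\s{\cD_\G(s)}{f}=L^*(f^\rho,s)\qquad (f\in S_k(\G)).
$$
When $\G=\SL_2(\Z)$, Kohnen and Zagier \cite{KZ} evaluated $\s{\cD_\G(s)}{\cD_\G(w)}$ at critical integers of opposite parity. Diamantis and O'Sullivan found the identity behind their formula. With
\begin{equation}\label{uv}
s=u-v+k/2,\qquad w=u+v+k/2-1
\end{equation}
and $k=k_1+k_2$ for even $k_1,k_2\gqs0$, their main result \cite[Theorem 1.2]{DO1} may be written as
\begin{equation}\label{DO}
\sum_{l\gqs1}\bigl\langle T_l\cD_\G(s),\cD_\G(\bar w)\bigr\rangle e(lz)
=\frac{(-1)^{k_2/2}}{2\pi^{k/2}}\,\pi_{hol}\Bigl(y^{-k/2}E^*_{k_1}(z,u)E^*_{k_2}(z,v)\Bigr).
\end{equation}
Here $E^*_\kappa$ is the completed non-holomorphic Eisenstein series of weight $\kappa$, and $\pi_{hol}$ is orthogonal projection onto holomorphic cusp forms. They expected their methods to reach higher levels. Since kernels and Eisenstein series exist on every Fuchsian group with cusps, one may ask for the full range of groups and operators for which such an identity holds. We determine this range in every integer weight.

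\subsection{Statement of main results}
Throughout, $k\gqs1$ is an integer and (\ref{uv}) is in force. A \emph{lattice} means a Fuchsian group of the first kind in $\SL_2(\R)$ with at least one cusp. We set $f|M:=\det(M)^{k/2}j(M,z)^{-k}f(Mz)$ and $\delta(r):=\mat r001$. The Petersson product is
$$
\s fg:=\frac{\pi/3}{\operatorname{Vol}(\G\backslash\HH)}\int_{\G\backslash\HH}y^kf(z)\overline{g(z)}\,d\mu z,
$$
which does not change on passing to a subgroup of finite index. Let $\cS$ be the union of the spaces $S_k(\G)$ over all $\G$ of finite index in $\SL_2(\Z)$. Its subspace of \emph{congruence forms} is $\cS^c:=\bigcup_NS_k(\G(N))$.

A \emph{test function} on $\Q^n$ is a function supported on $N^{-1}\Z^n$ and periodic modulo $N\Z^n$, for some $N$. A test function $\phi$ on $M_2(\Q)$ and a rational number $l>0$ give the Hecke operator
\begin{equation}\label{Tphi}
T^\phi_lf:=\frac{l^{k/2-1}}{[\SL_2(\Z):\G]}\sum_{M\in\G\backslash\{\det M=l\}}\phi(M)\,f|M\qquad(f\in\cS),
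\end{equation}
where $\G$ is any sufficiently small subgroup of finite index. Let $\cH$ be the span of these operators. It contains every double coset operator between congruence groups. Put
$$
K^\phi_l(s,w):=\bigl\langle T_l^\phi\cD_{\G(N)}(s),\cD_{\G(N)}(\bar w)\bigr\rangle
$$
for any $N$ such that $\phi$ is left and right $\G(N)$-invariant; the choice of $N$ is immaterial.

Say that a function $\psi$ of a row vector has \emph{parity} $\kappa$ if $\psi(-c,-d)=(-1)^\kappa\psi(c,d)$, and then set
\begin{equation}\label{eis}
E^*_\kappa(z,u;\psi):=\frac{\G(u+\kappa/2)}{2\pi^u}\sum_{(c,d)\neq(0,0)}\psi(c,d)\frac{y^u}{|cz+d|^{2u}}\left(\frac{cz+d}{|cz+d|}\right)^{-\kappa}.
\end{equation}
The mean of a test function on $\Q$ is $\mathsf M_x\phi(x):=L^{-1}\sum_{x\in\Q/L\Z}\phi(x)$, for any period $L$. For a test function on $\Q^2$ put $\hat\phi(c,d):=\mathsf M_x\bigl(\phi(c,x)e(-dx)\bigr)$.

\begin{theorem}\label{A}
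Let $k_1,k_2$ be any integers with $k_1+k_2=k\gqs1$. Let $\phi_1,\phi_2$ be test functions on $\Q^2$ of parities $k_1,k_2$, and put $\phi\mat abcd=\phi_1(c,-b)\phi_2(a,d)$. Then
\begin{equation}\label{main}
\sum_{l>0}K_l^\phi(s,w)\,e(lz)=\frac{i^{k_2}}{2\pi^{k/2}}\,\pi_{hol}\Bigl(y^{-k/2}E^*_{k_1}(z,u;\hat\phi_1)E^*_{k_2}(z,v;\hat\phi_2)\Bigr)
\end{equation}
for all $s,w\in\C$, the right side being understood by analytic continuation.
\end{theorem}

Every test function on $M_2(\Q)$ is a finite sum of products $\phi_1\phi_2$ with each factor even or odd. The products of total parity different from $k$ have $T_l^\phi=0$. Thus Theorem \ref{A} covers all of $\cH$, with no condition on the level, the character or $l$, and with oldforms included. The indicator function of $M_2(\Z)$ gives (\ref{DO}). In section \ref{apps} we write out the case of $\G_0(N)$ with a character, where a single product of Eisenstein series suffices.

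\vskip 3mm
For the converse we allow a much more general right side. An \emph{Eisenstein product} is a function
\begin{equation}\label{ep}
A(u)B(v)\,\bigl\langle y^{-k/2}E_{\mathfrak a,k_1}(\cdot,u)E_{\mathfrak b,k_2}(\cdot,v),\,g\bigr\rangle .
\end{equation}
Here $g$ is a cusp form of weight $k$ on any lattice, $E_{\mathfrak a,k_1}$ and $E_{\mathfrak b,k_2}$ are the usual Eisenstein series at two of its cusps, $k_1,k_2$ are integers with sum $k$, and $A,B$ are arbitrary meromorphic functions on $\C$. Let $\cE_k$ be the space of finite sums of Eisenstein products. Different terms may involve unrelated lattices.

Let $\DD$ be the set of meromorphic functions on $\C$ that are given in a right half-plane by an absolutely convergent series $\sum_\lambda A_\lambda\lambda^{-u}$, where the $\lambda$ are positive reals with finitely many below any bound. It is a field, inverses being given by geometric series. Call $K$ \emph{separated} if
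\begin{equation}\label{sep}
K(s,w)=\cG(s,w)\sum_{i=1}^IX_i(s)Y_i(w),\qquad X_i,Y_i\in\DD,\qquad\cG(s,w):=(2\pi)^{-s-w}\G(s)\G(w).
\end{equation}
All inner products of kernels are separated, but the definition assumes no automorphy.

\begin{theorem}\label{B}
A separated function belongs to $\cE_k$ if and only if it is a finite sum of functions $r^s\,t^w\,K_l^\phi(s,w)$ with $r,t>0$.
\end{theorem}

So, up to rescaling, Theorem \ref{A} accounts for every separated function that can be built from Eisenstein products. For kernels this gives the following.

\begin{theorem}\label{C}
Let $\G_1,\G_2$ be lattices with cusps at $0$ and $\infty$, and let $T:S_k(\G_1)\to S_k(\G_2)$ be any nonzero linear map. The following are equivalent.
\begin{enumerate}
\item $\s{T\cD_{\G_1}(s)}{\cD_{\G_2}(\bar w)}$ belongs to $\cE_k$.
\item After conjugating each $\G_i$ by a diagonal matrix, both groups are commensurable with $\SL_2(\Z)$, and $T$, extended by zero on $S_k(\G_1)^\perp\subset\cS$, belongs to $\cH$.
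\end{enumerate}
\end{theorem}

\begin{cor}\label{D}
Let $\G$ be a lattice with cusps at $0$ and $\infty$, and suppose $S_k(\G)\neq0$. Then $\s{\cD_\G(s)}{\cD_\G(\bar w)}\in\cE_k$ if and only if, after a diagonal conjugation, $S_k(\G)\subseteq\cS^c$. If $k$ is even and sufficiently large in terms of $\G$, this holds if and only if a diagonal conjugate of $\pm\G$ contains some $\G(N)$.
\end{cor}

Any geodesic joining two cusps can be moved to the imaginary axis, so the choice of $0$ and $\infty$ is no restriction.

\vskip 3mm
The closest earlier work is the sequel \cite{DO2} to \cite{DO1}. It constructs level one kernels for products of $L$-functions with one additive twist, and it defines double Eisenstein series on general Fuchsian groups. Our Proposition \ref{unfold} is a variant of the unfolding behind those series. You and Zhang \cite{YZ} evaluate the inner product for the twist by $1/2$. At critical integers there are formulas of higher level due to Antoniadis \cite{An}, Fukuhara and Yang \cite{FY}, Borisov and Gunnells \cite{BG}, and Choie, Park and Zagier \cite{CPZ}. Kernels of Rankin-Selberg convolutions on $\G_0(N)$ are computed in \cite{GZ,Ne}. At level one, the divisor sum identities corresponding to (\ref{DO}) have been extended to non-critical parameters in \cite{FKR,FK}.

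Theorem \ref{A} is an explicit see-saw identity for the theta correspondence of Shimizu \cite{Sh} and Waldspurger \cite{Wa}, and its general shape is to be expected from that theory. We obtain it exactly, and without Euler products, from a symmetry of the theta kernel whose weight $0$ version is known in physics as triality \cite{DVV}. The main contribution of this paper is the converse, for which we know no precedent. Its proof uses theorems of Ratner and Margulis, together with the method of Serre, Thompson \cite{Th} and Berger \cite{Be} for Hecke operators on noncongruence subgroups. Non-integral weights are not treated.

\section{Eisenstein series and a theta kernel}
\subsection{Operators and tensors}\label{tens}
The group $\GL_2^+(\Q)$ acts unitarily on $\cS$ and preserves $\cS^c$. For $\G$ commensurable with $\SL_2(\Z)$, let $P_\G$ be the orthogonal projection of $\cS$ onto $S_k(\G)$, and put $P_N:=P_{\G(N)}$. On any finite-dimensional subspace, $P_\G$ is an average of finitely many slash operators. We have
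\begin{equation}\label{span}
\cH=\operatorname{span}\bigl\{f\mapsto(P_Nf)|\sigma\ :\ N\gqs1,\ \sigma\in\GL_2^+(\Q)\bigr\}.
\end{equation}
Indeed $T_l^\phi=T_l^\phi P_N$ if $\phi$ is left $\G(N)$-invariant. For the other inclusion take $l=\det\sigma$ and let $\phi$ be the indicator function of $(1+NM_2(\Z))\sigma$.

Let $W\subseteq\cS$ be stable under $\GL_2^+(\Q)$. Then $P_\G W=W\cap S_k(\G)$, so the orthogonal complement of this space in $S_k(\G)$ is orthogonal to all of $W$. Hence $\cS=W\oplus W^\perp$. The projection onto $W$ is \emph{equivariant}, meaning that it commutes with $\GL_2^+(\Q)$. Note that an equivariant endomorphism of $\cS$ preserves each $S_k(\G)$.

To a tensor $H=\sum f_i\otimes f_i'$ of cusp forms attach $K_H(s,w):=\sum L^*(f_i,s)L^*(f_i',w)$. This function determines $H$. Expanding the kernel in an orthonormal basis of $S_k(\G_1)$ gives
\begin{equation}\label{HT}
\s{T\cD_{\G_1}(s)}{\cD_{\G_2}(\bar w)}=K_{H_T}(s,w),\qquad H_T:=\sum_ff^\rho\otimes Tf.
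\end{equation}

\subsection{Unfolding a product of Eisenstein series}
For $M=\mat abcd$ put $M^\dagger:=\mat dbca$. This reverses products, and $(g|M)^\rho=g^\rho|(M^\dagger)^{-1}$. Let $\La$ be a lattice and set
$$
\iota(\La):=\frac{6\operatorname{Vol}(\La\backslash\HH)}{\pi\,|\La\cap\{\pm1\}|},
$$
which is the index of $\La$ when $\La\subseteq\SL_2(\Z)$. A nonzero vector is \emph{cuspidal} for a lattice if it is fixed by a nontrivial unipotent element of that lattice.

Let $\psi_1,\psi_2$ be right $\La^\dagger$-invariant functions of parities $k_1,k_2$. We assume that either
\begin{itemize}
\item[(a)] they are supported on finitely many orbits of cuspidal vectors, or
\item[(b)] they are test functions and $\La\subseteq\SL_2(\Z)$.
\end{itemize}
In both cases (\ref{eis}) is a combination of the usual Eisenstein series with coefficients meromorphic in $u$; in case (b) these involve Hurwitz zeta functions. Conversely, each $E_{\mathfrak a,\kappa}$ is of type (a) up to a factor depending on $u$. We use the meromorphic continuation and functional equation of Eisenstein series as in \cite{He}. For $g\in S_k(\La)$ define
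\begin{equation}\label{R}
R(g):=\frac{i^{k_2}}{2\pi^{k/2}}\bigl\langle y^{-k/2}E^*_{k_1}(\cdot,u;\psi_1)E^*_{k_2}(\cdot,v;\psi_2),\,g^\rho\bigr\rangle,
\qquad\Psi\mat abcd:=\psi_1(c,a)\psi_2(d,b).
\end{equation}
The converse theorem will rest on the fact that \emph{$\Psi(M)$ depends only on the $\La$-orbits of the two columns of $M$, taken separately}. For real $n>0$ define $T_n^\Psi g$ by (\ref{Tphi}), with $\La$ and $\iota(\La)$ in place of $\G$ and its index.

\begin{prop}\label{unfold}
For $\Re(u)$ and $\Re(v)$ large,
$$
R(g)=(2\pi)^{-w}\G(w)\sum_{n>0}n^{-w}L^*(T_n^\Psi g,s).
$$
\end{prop}
\begin{proof}
Multiply the two series and index the terms by $M$, so that the rows of $M^\dagger$ are the arguments of $\psi_2$ and $\psi_1$. The sum of absolute values has polynomial growth at the cusps, so we may unfold.

If $\det M=0$, the term is invariant under the one-parameter unipotent group at a cusp. Its orbit contributes zero because $g$ is cuspidal. Changing the sign of one column does not alter a term, so the terms with $\det M<0$ contribute the same as those with $\det M>0$. Each orbit unfolds to $2/\iota(\La)$ times an integral over $\HH$.

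Let $\det M=n>0$ and $h=g|M$. Substitute $z\mapsto(M^\dagger)^{-1}z$ and use polar coordinates. Apart from $\Psi(M)$ and the factors in front of the sums (\ref{eis}), the integral is
$$
n^{-u-v}\int_0^\pi(\sin\theta)^{w-1}e^{-ik_2\theta}\int_0^\infty h\bigl(re^{i(\pi-\theta)}\bigr)r^{s-1}\,dr\,d\theta .
$$
Both $0$ and $\infty$ are cusps for $h$. Rotating the ray shows that the inner integral is $e^{is(\theta-\pi/2)}L^*(h,s)$. Cauchy's beta integral gives
$$
\int_0^\pi(\sin\theta)^{w-1}e^{-ik_2\theta}e^{is(\theta-\pi/2)}\,d\theta=\frac{i^{-k_2}\,2^{1-w}\pi\,\G(w)}{\G(u+k_1/2)\G(v+k_2/2)}.
$$
Collecting the factors, with $u+v=w+1-k/2$, proves the proposition.
\end{proof}

\subsection{A theta series in three variables}
For $z_j=x_j+iy_j\in\HH$ and $M=\mat abcd$ put $p_M(z_1,z_2):=cz_1z_2+dz_1+az_2+b$ and
$$
\theta_M(z_1,z_2,z_3):=y_3\left(\frac{\overline{p_M}}{y_1y_2}\right)^{k}e(\bar z_3\det M)\exp\left(-\frac{\pi y_3|p_M|^2}{y_1y_2}\right),
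\qquad\Theta^\phi:=\sum_{M\in M_2(\Q)}\phi(M)\theta_M .
$$
Slashing by $\g\in\SL_2(\R)$ in $z_1$ takes $\theta_M$ to $\theta_{\g^\dagger M}$, and slashing in $z_2$ takes it to $\theta_{M\g}$. The exponential factors have modulus $e^{-2\pi y_3Q(M)}$, where $Q(M)=|p_M|^2/(2y_1y_2)-\det M$. At $z_1=z_2=i$ we have $Q(M)=\|M\|^2/2$. Hence $Q(M)\gg\|M\|^2/y_1$ for fixed $z_2$ and for $z_1$ in the standard fundamental domain. Thus $\sum|\phi(M)\theta_M|$ converges, and grows at most polynomially in $y_1,y_3$ when $z_1,z_3$ lie in that domain.

Define a bijection $\phi\mapsto\tilde\phi$ of test functions by
$$
\tilde\phi\mat{a'}{b'}ca:=\mathsf M_b\mathsf M_d\Bigl(\phi\mat abcd\,e(a'b-b'd)\Bigr).
$$

\begin{lemma}\label{tri}
We have $\Theta^\phi(z_1,z_2,z_3)=\Theta^{\tilde\phi}(z_3,z_1,z_2)$.
\end{lemma}
\begin{proof}
Let $M'=\mat{a'}{b'}ca$. By Poisson summation it suffices to show that the integral of $\theta_M(z_1,z_2,z_3)e(b'd-a'b)$ over $(b,d)\in\R^2$ is $\theta_{M'}(z_3,z_1,z_2)$. Put $\eta=cz_1+a$, $\xi=dz_1+b$ and $\xi'=a'z_1+b'$. Then
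$$
p:=p_M(z_1,z_2)=z_2\eta+\xi,\qquad p':=p_{M'}(z_3,z_1)=z_3\eta+\xi',
$$
$$
y_1\det M=\Im(\xi\bar\eta),\qquad y_1\det M'=\Im(\xi'\bar\eta),\qquad y_1(b'd-a'b)=\Im(\xi\overline{\xi'}).
$$
Take $p\in\C$ as the variable of integration, so that the measure is $d^2p/y_1$. The total exponent is $-\alpha|p|^2+\beta p+\beta'\bar p+C$, where
$$
\alpha=\frac{\pi y_3}{y_1y_2},\quad\beta=\frac{\pi\overline{p'}}{y_1},\quad\beta'=-\frac{\pi(p'-2iy_3\eta)}{y_1},\quad
C=-\frac{2\pi i}{y_1}\Bigl(\bar z_3y_2|\eta|^2+\Im(z_2\eta\overline{\xi'})\Bigr).
$$
The lemma now follows from
$$
\int_\C\bar p^{\,k}e^{-\alpha|p|^2+\beta p+\beta'\bar p}\,d^2p=\frac\pi\alpha\Bigl(\frac\beta\alpha\Bigr)^ke^{\beta\beta'/\alpha}
\quad\text{and}\quad
\frac{\beta\beta'}\alpha+C=2\pi i\bar z_2\det M'-\frac{\pi y_2|p'|^2}{y_1y_3}.
$$
\end{proof}

Consequently, slashing $\Theta^\phi$ by an element of $\SL_2(\Z)$ in any of its variables gives another series $\Theta^{\phi'}$. For $N$ sufficiently divisible, $\Theta^\phi$ has weight $k$ for $\G(N)$ in each variable. Fix such an $N$, write $\pi_j$ for holomorphic projection in $z_j$, and put
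$$
\Omega^\phi(z_1,z_2,z_3):=\sum_{l>0}\sum_ff^\rho(z_1)\,(T_l^\phi f)(z_2)\,e(lz_3),
$$
where $f$ runs over an orthonormal basis of $S_k(\G(N))$.

\begin{lemma}\label{proj}
We have $\pi_1\Theta^\phi=2(-2i)^k\,\Omega^\phi$.
\end{lemma}
\begin{proof}
The forms $f^\rho$ are also an orthonormal basis, and we unfold $\s{\Theta^\phi(\cdot,z_2,z_3)}{f^\rho}$. The term $M=0$ vanishes since $k\gqs1$. Matrices of rank one contribute nothing, as in Proposition \ref{unfold}.

Let $l=\det M\neq0$ and $\zeta=Mz_2$, and substitute $z=-\bar z_1$. The orbit $\G(N)M$ contributes $2\phi(M)/\iota(\G(N))$ times
\begin{equation}\label{mv}
y_3\,e(l\bar z_3)\left(\frac{\overline{j(M,z_2)}}{y_2}\right)^{k}\int_\HH(\bar\zeta-z)^kf(z)\exp\left(-\frac{\pi ly_3|z-\bar\zeta|^2}{y\,\Im\,\zeta}\right)d\mu z .
\end{equation}
The mean of a holomorphic function over a hyperbolic circle is its value at the centre. If $l<0$, the exponential is radial about $\bar\zeta\in\HH$, so the integral is zero. If $l>0$, the exponential is $e^{-4\pi ly_3(1+t)}$, where $t=|z-\zeta|^2/(4y\,\Im\,\zeta)$ and the radial part of $d\mu$ is $4\pi\,dt$. The integral is then $(-2i\,\Im\,\zeta)^kf(\zeta)e^{-4\pi ly_3}/(ly_3)$. Therefore (\ref{mv}) equals $(-2i)^kl^{k/2-1}(f|M)(z_2)e(lz_3)$, as required.
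\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{proof}
By Lemma \ref{proj}, slashing $\Omega^\phi$ in $z_3$ by an element of $\SL_2(\Z)$ gives some $\Omega^{\phi'}$. Only positive $l$ occur in these series, so $\Omega^\phi$ is a cusp form in $z_3$, as well as in $z_1$ and $z_2$. Hence $\pi_3\pi_1\Theta^\phi=\pi_1\Theta^\phi$. Lemmas \ref{tri} and \ref{proj} show in the same way that $\pi_3\Theta^\phi=2(-2i)^k\Omega^{\tilde\phi}(z_3,z_1,z_2)$ is fixed by $\pi_1$. The two projections commute, by polynomial growth and Fubini's theorem. We conclude that
\begin{equation}\label{omega}
\Omega^\phi(z_1,z_2,z_3)=\Omega^{\tilde\phi}(z_3,z_1,z_2).
\end{equation}
Both sides lie in $S_k(\G(N))^{\otimes3}$. Apply $L^*(\cdot,s)$ in $z_1$ and $L^*(\cdot,w)$ in $z_2$. For $\Re(w)$ large this gives
$$
\sum_{l>0}K_l^\phi(s,w)e(lz)=\sum_ff^\rho(z)\,(2\pi)^{-w}\G(w)\sum_{n>0}n^{-w}L^*(T_n^{\tilde\phi}f,s).
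$$
For $\phi$ as in the theorem, $\tilde\phi\mat abcd=\hat\phi_1(c,a)\hat\phi_2(d,b)$. By Proposition \ref{unfold} with $\psi_i=\hat\phi_i$, the right side is $\sum_fR(f)f^\rho(z)$ when $\Re(u),\Re(v)$ are large. This is the right side of (\ref{main}). The left side is entire, and the theorem follows.
\end{proof}

\section{Translates of cusp forms}
\subsection{Incommensurable groups}
We use two published results. By Margulis \cite[Chapter IX]{Ma}, a lattice with cusps is either commensurable with a conjugate of $\SL_2(\Z)$, or has finite index in its commensurator in $\SL_2(\R)$. By Ratner \cite{Ra}, if a connected subgroup generated by unipotent one-parameter subgroups acts on a finite-volume quotient of a Lie group by a discrete subgroup, then each orbit closure is a finite-volume orbit of a closed connected subgroup containing it.

\begin{lemma}\label{indep}
Let $\G_1,\dots,\G_m$ be pairwise incommensurable lattices and $f_i\in S_k(\G_i)$. If $\sum f_i=0$ then every $f_i$ is zero.
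\end{lemma}
\begin{proof}
Let $G=\SL_2(\R)$ act diagonally on $\prod\G_i\backslash G$. The closure of the orbit of the base point is a finite-volume orbit of a connected group $G'\subseteq G^m$ containing the diagonal. Its Lie algebra is stable under the diagonal, so it equals $\mathfrak{sl}_2\otimes V$ for a subspace $V\subseteq\R^m$. This subspace contains $(1,\dots,1)$ and is closed under coordinatewise multiplication.

If $V\neq\R^m$, then two coordinates $i\neq j$ agree on $V$, and hence on $G'$. The finite invariant measure on the orbit then pushes forward to $(\G_i\cap\G_j)\backslash G$, contradicting incommensurability. So the diagonal orbit is dense.

Let $F_i(\sigma):=(f_i|\sigma)(\sqrt{-1})$. By density, $\sum F_i(\sigma_i)=0$ for all $\sigma_1,\dots,\sigma_m\in G$. Each $F_i$ is therefore constant, and so it is zero.
\end{proof}

\subsection{Noncongruence forms}
For determinant $p$ the next lemma is essentially the theorem of Serre and Berger \cite{Th,Be}. We also need determinant $p^2$. The extra step, with a central extension, is close to the strengthening of Ihara's lemma in \cite{CDT}. Three known facts enter the proof.
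\begin{itemize}
\item $\SL_2(\Z[1/p])$ is the amalgam of $\SL_2(\Z)$ and $\delta(p)^{-1}\SL_2(\Z)\delta(p)$ over $\G_0(p)$ \cite[II.1.4]{Se}.
\item Every subgroup of finite index in $\SL_2(\Z[1/p])$ is a congruence subgroup \cite{Me}.
\item $H_2(\SL_2(\Z/N\Z),\Z)$ has order at most $2$ \cite{Bey}.
\end{itemize}
Put $U:=\mat1101$ and $V:=\mat1011$. These matrices generate $\SL_2(\Z)$.

\begin{lemma}\label{orth}
Let $\La$ be a normal subgroup of finite index in $\SL_2(\Z)$, and let $p$ be a prime congruent to $1$ modulo that index. Let $f,g\in S_k(\La)$ with $f\perp\cS^c$. Then $\s f{g|\sigma}=0$ for every primitive integer matrix $\sigma$ of determinant $p$ or $p^2$.
\end{lemma}
\begin{proof}
By elementary divisors and the normality of $\La$, we may take $\sigma=\delta(n)$ with $n\in\{p,p^2\}$. Let $Q=\SL_2(\Z)/\La$, and let $I$ be the image of
$$
\G_0(n)\to Q\times Q,\qquad\g\mapsto(\g,\sigma\g\sigma^{-1}).
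$$
The elements $U$ and $V^n$ map to $(U,U)$ and $(V,V)$, so $I$ contains the diagonal. Hence $J:=\{x:(x,1)\in I\}$ is normal in $Q$, and the quotient map $\varphi:\SL_2(\Z)\to Q':=Q/J$ satisfies
\begin{equation}\label{inv}
\varphi(\sigma\g\sigma^{-1})=\varphi(\g)\qquad(\g\in\G_0(n)).
\end{equation}
Every element of $J$ has a representative $\g$ with $\sigma\g\sigma^{-1}\in\La$, and such a $\g$ fixes $g|\sigma$. Averaging over $J$ gives $\s f{g|\sigma}=\s{P_{\ker\varphi}f}{g|\sigma}$. It is thus enough to prove that $\ker\varphi$ is a congruence subgroup.

Let $Z$ be the centre of $Q'$, and put $\varphi_1(\g)=\varphi(\delta(p)\g\delta(p)^{-1})$ for $\g\in\G_0(p)$. We claim that $\varphi_1\equiv\varphi\pmod Z$. For $n=p$ this follows from (\ref{inv}). For $n=p^2$, also put $\varphi_2(\g)=\varphi(\delta(p)^{-1}\g\delta(p))$ for $\g\in\G^0(p)$. By (\ref{inv}), $\varphi_1$ and $\varphi_2$ agree on $\G(p)$. Since $\varphi_1(U)=\varphi(U)$ and $\varphi_2(V)=\varphi(V)$, we have
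$$
\varphi_1(\tau\g\tau^{-1})=\varphi(\tau)\varphi_1(\g)\varphi(\tau)^{-1}\qquad(\g\in\G(p))
$$
for $\tau=U,V$, and hence for all $\tau\in\SL_2(\Z)$. Also $\varphi_1(\G(p))=Q'$, as one sees from $U^p$ and $V^p$. Taking $\tau\in\G_0(p)$ shows that $\varphi(\tau)^{-1}\varphi_1(\tau)$ is central, which is the claim.

By the first fact above, $\varphi\bmod Z$ extends to $\SL_2(\Z[1/p])$. By the second, $\varphi(\G(N))\subseteq Z$ for some $N$, which we take divisible by $12$. So $\ker\varphi$ contains $C:=[\SL_2(\Z),\G(N)]$. In the exact sequence
$$
H_2(\SL_2(\Z/N\Z),\Z)\longrightarrow\G(N)/C\longrightarrow\SL_2(\Z)^{ab}
$$
the last map is zero, because the commutator subgroup of $\SL_2(\Z)$ contains $\G(12)$. The third fact now gives $[\G(N):C]\lqs2$. Finally,
$$
1+N\mat abcd\longmapsto a+b+c\bmod2
$$
is a nonzero homomorphism on $\G(N)$. Since $a\equiv d\pmod 2$, it is invariant under conjugation by $U$ and $V$. Its kernel is therefore $C$, and so $C\supseteq\G(2N)$.
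\end{proof}

\section{Relations between Eisenstein products}
In this section $R(g)$ always denotes a function (\ref{R}) of type (a). Thus $\cE_k$ is spanned by the functions $A(u)B(v)R(g)$. Every exponential $r^st^w$ has the form $A(u)B(v)$. The substitution $v\mapsto1-v$ exchanges $s$ and $w$, and the functional equation of Eisenstein series gives
\begin{equation}\label{fe}
R(g)(u,1-v)=\sum_iC_i(v)\,R_i(g)(u,v),
\end{equation}
where the $R_i$ are attached to the same lattice and the $C_i$ do not depend on $g$. In particular $\cE_k$ is stable under $s\leftrightarrow w$.

We call $R(g)$ \emph{rational} if $\La\subseteq\SL_2(\Z)$ and $\psi_1,\psi_2$ are supported on primitive integer vectors. When $\La\subseteq\SL_2(\Z)$, rescaling the cuspidal vectors writes any $R(g)$ as a combination of rational ones, with exponential coefficients independent of $g$. The functions $K_H$ with $H\in\cS\otimes\cS$ are also called rational.

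\subsection{Reduction to Dirichlet series}
\begin{lemma}\label{descent}
Let each of $K_1,\dots,K_J$ be separated or of the form $R(g)$. Every relation
$$
\sum_jA_j(u)B_j(v)K_j=0
$$
is a finite sum of relations with all $A_j,B_j\in\DD$, each multiplied through by a function $A(u)B(v)$. If all $K_j$ are rational, then $\DD$ may be replaced by its subring $\DD_0$ of series with integer frequencies.
\end{lemma}
\begin{proof}
We first show that, for $\Re(v)>1$ and $\Re(u)$ large in terms of $v$,
\begin{equation}\label{uexp}
K_j/\cG=\sum_\lambda\kappa_{j,\lambda}(v)\lambda^{-u},\qquad\kappa_{j,\lambda}\in\DD,
\end{equation}
with frequencies independent of $v$. For a separated function this follows from (\ref{uv}), and the $\kappa_{j,\lambda}$ are finite sums.

For $R(g)$, split the sum in Proposition \ref{unfold} according to the orbit of the first column of $M$. For each orbit, conjugate so that it contains $\binom10$, using $\SL_2(\Z)$ in the rational case. Let $\mat1h01$, with $h>0$, generate the stabilizer of this vector, and write $g=\sum_ma(m)e(mz)$. We may take $M=\mat1b0d$ with $b$ modulo $hd$. The contribution of the orbit to $R(g)/\cG$ is then a constant times
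$$
\sum_{m\in h^{-1}\Z_{>0}}a(m)m^{-s}\sum_{d>0}\ \sum_{b\bmod hd}\psi_2(d,b)\,e(mb/d)\,d^{-2v}.
$$
The inner series converges absolutely for $\Re(v)>1$, with a bound independent of $m$. It lies in $\DD$, being a Fourier coefficient of $E^*_{k_2}(z,v;\psi_2)$ up to an elementary factor. This proves (\ref{uexp}).

Letting $v$ vary, the relation says that $(A_j)$ solves a homogeneous linear system in $J$ unknowns with coefficients in the field $\DD$. Hence $(A_j)$ is a combination, with meromorphic coefficients, of solutions $(A_j')\in\DD^J$. For each such solution, equating Dirichlet coefficients in $u$ shows that $\sum A_j'B_jK_j=0$ is equivalent to a homogeneous linear system for $(B_j)$, again over $\DD$. So $(B_j)$ is a combination of solutions in $\DD^J$.

In the rational case both systems are defined over the fraction field of $\DD_0$, and we clear denominators.
\end{proof}

The functions $R(g)$ and $K_H$ have expansions
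$$
K=(2\pi)^{-w}\G(w)\sum_nn^{-w}L^*(h_n,s).
$$
For $R(g)$ we have $h_n=T_n^\Psi g$. For $K_H$, the form $h_n$ is the coefficient of $e(nz_2)$ in $H(z_1,z_2)$. Let $A=\sum A_\lambda\lambda^{-u}$ and $B=\sum B_\mu\mu^{-v}$ lie in $\DD$. From (\ref{uv}) and $L^*(h|\delta(r),s)=r^{k/2-s}L^*(h,s)$ we obtain, for fixed $s$ and $\Re(w)$ large,
\begin{gather}
A(u)B(v)K=(2\pi)^{-w}\G(w)\sum_\nu\nu^{-w/2}L^*\bigl(Z_\nu|\delta(\nu^{-1/2}),s\bigr),\label{wexp}\\
Z_\nu:=\sum_{\lambda\mu n^2=\nu}(\lambda\mu)^{(k-2)/4}A_\lambda B_\mu\;h_n|\delta(\lambda n).\label{Z}
\end{gather}
The sums (\ref{Z}) are finite. A function with an expansion (\ref{wexp}) determines all of its coefficients $Z_\nu$.

\subsection{Rational relations}
\begin{prop}\label{rat}
Suppose that
\begin{equation}\label{rel}
\sum_mA_m(u)B_m(v)K_{H_m}=\sum_jA'_j(u)B'_j(v)R_j(g_j),
\end{equation}
with all $K_{H_m}$ and $R_j(g_j)$ rational. Let $\Pi$ be an equivariant endomorphism of $\cS$. Then
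\begin{equation}\label{comm}
\sum_mA_m(u)B_m(v)K_{(\Pi\otimes1)H_m}=\sum_mA_m(u)B_m(v)K_{(1\otimes\Pi)H_m}.
\end{equation}
If $\Pi$ is the orthogonal projection onto $(\cS^c)^\perp$, then both sides of (\ref{comm}) vanish.
\end{prop}
\begin{proof}
We prove two assertions.
\begin{enumerate}
\item The left side of (\ref{comm}) equals $\sum_jA'_jB'_jR_j(\Pi g_j)$.
\item It vanishes when $\Pi$ is the projection onto $(\cS^c)^\perp$.
\end{enumerate}
These suffice. Substituting $v\mapsto1-v$ by means of (\ref{fe}), applying (i) and substituting back shows that the right side of (\ref{comm}) also equals $\sum_jA'_jB'_jR_j(\Pi g_j)$.

Slash the second factors of the $H_m$ by a suitable $\delta(h)$ so that they have period $1$. This only changes $A_mB_m$ by an exponential. Both assertions are linear in the relation, so by Lemma \ref{descent} we may assume that all its coefficients lie in $\DD_0$. Let $Z_\nu$ and $Z_\nu'$ be the sums of the expressions (\ref{Z}) over the left and right sides of (\ref{rel}). The indices $\lambda,\mu,n$ are now positive integers, and (\ref{rel}) is equivalent to
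$$
Z_\nu=Z'_\nu\qquad(\nu=1,2,\dots).
$$
Only rational matrices occur in these identities. Applying $\Pi$ to them proves (i).

For (ii), fix $\nu$ and put $f=\Pi Z_\nu$. We show that $f=0$ by comparing the identities for $\nu$ and $\nu p^2$, where $p$ is a suitable prime.

Choose one subgroup $\La$ of finite index in $\SL_2(\Z)$ that serves for all the $R_j(g_j)$ and fixes the first factors of all the $H_m$. Let $\mathcal M_n$ be the set of integer matrices of determinant $n$, and put
$$
\La_0:=\bigcap_{1\lqs n\lqs\nu}\ \bigcap_{M\in\mathcal M_n}M^{-1}\La M,\qquad L:=\nu!\,[\SL_2(\Z):\La_0].
$$
The group $\La_0$ is normal of finite index in $\SL_2(\Z)$, and $Z_\nu,f\in S_k(\La_0)$. Take a prime $p\equiv1\pmod{L^3}$ and set
$$
\sigma_b:=\mat1{Lb}0p\quad(0\lqs b<p),\qquad\sigma_\infty:=\delta(p).
$$
If $\sigma$ is the identity or some $\sigma_b$ with $b\neq1$, including $b=\infty$, then $\sigma\sigma_1^{-1}$ is proportional to a primitive integer matrix of determinant $p$ or $p^2$. Lemma \ref{orth} gives, for all these $\sigma$,
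\begin{equation}\label{kill}
\s{h|\sigma}{f|\sigma_1}=0\qquad(h\in S_k(\La_0)).
\end{equation}

Now slash the identity $Z_{\nu p^2}=Z'_{\nu p^2}$ by $\delta(p)^{-1}$ and pair it with $f|\sigma_1$. Note that $p>\nu$, and that $\delta(p)^{-1}$ is proportional to $\sigma_0$. Each term on the left, and each term on the right with $p\nmid n$, has the form $h|\delta(p)^i$ with $h\in S_k(\La_0)$ and $i\in\{-1,0,1\}$. By (\ref{kill}) these terms contribute zero.

The remaining terms correspond to the triples with $\lambda\mu n^2=\nu$. They are the forms $(T_{np}^{\Psi_j}g_j)|\delta(r)$, where $r=\lambda n$, with the same numerical coefficients as in $Z_\nu'$. We claim that
\begin{equation}\label{key}
\bigl\langle(T_{np}^{\Psi_j}g_j)|\delta(r),\,f|\sigma_1\bigr\rangle=p^{k/2-1}\bigl\langle(T_n^{\Psi_j}g_j)|\delta(r),\,f\bigr\rangle .
\end{equation}
The matrices $\sigma_b':=\delta(r)\sigma_b\delta(r)^{-1}$ represent $\SL_2(\Z)\backslash\mathcal M_p$, so $\mathcal M_{np}$ is the disjoint union of the sets $\mathcal M_n\sigma_b'$. Therefore
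$$
(T_{np}^{\Psi_j}g_j)|\delta(r)=\frac{(np)^{k/2-1}}{\iota(\La)}\sum_b\sum_{M\in\La\backslash\mathcal M_n}\Psi_j(M\sigma_b')\;g_j|M\delta(r)\sigma_b .
$$
Since $nr\lqs\nu$, we have $g_j|M\delta(r)\in S_k(\La_0)$. By (\ref{kill}), only $b=1$ contributes to the left side of (\ref{key}). The columns of $\sigma_1'$ are
$$
\binom10\qquad\text{and}\qquad\binom{rL}p=\g\binom01,\quad\text{where }\ \g=V^{(p-1)/(rL)}U^{rL}.
$$
Both exponents are multiples of $L$, so $\g\in\La_0$ and $M\g M^{-1}\in\La$. Thus each column of $M\sigma_1'$ lies in the $\La$-orbit of the corresponding column of $M$. Hence $\Psi_j(M\sigma_1')=\Psi_j(M)$, which proves (\ref{key}).

Summing (\ref{key}) over the remaining terms gives $0=p^{k/2-1}\s{Z_\nu'}f=p^{k/2-1}\s ff$. So $\Pi Z_\nu=0$ for all $\nu$, and (ii) follows from (\ref{wexp}).
\end{proof}

\subsection{Proof of Theorem \ref{B}}
\begin{proof}
Taking a Fourier coefficient of a holomorphic projection is the same as pairing with a fixed cusp form. So Theorem \ref{A} shows that $r^st^wK_l^\phi\in\cE_k$.

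Conversely, let $K\in\cE_k$ be separated, and take both the $X_i$ and the $Y_i$ in (\ref{sep}) linearly independent. Apply Lemma \ref{descent} to a relation expressing $K$ by Eisenstein products. In one of the resulting relations the coefficient of $K$ is nonzero. Dividing by it gives
\begin{equation}\label{KR}
K=\sum_jA_j(u)B_j(v)R_j(g_j),\qquad A_j,B_j\in\DD.
\end{equation}
A function $R(g)$ is unchanged if its data are conjugated, or if its lattice is replaced by a subgroup of finite index. We may therefore assume that, for two distinct lattices occurring in (\ref{KR}), no conjugate of one is commensurable with the other. By the theorem of Margulis we may also assume that each lattice is either contained in $\SL_2(\Z)$, or is a normal subgroup of finite index in its commensurator.

\vskip 3mm\noindent
{\bf Step 1: the coefficients in $w$.} By (\ref{wexp}) and (\ref{Z}), with $n$ now denoting $\sqrt\nu$,
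$$
K=(2\pi)^{-w}\G(w)\sum_nn^{-w}L^*(W_n,s),\qquad W_n=n^{k/2-1}\sum_\La\ \sum_{M\in\La\backslash\{\det M=n\}}G_\La(M)|M,
$$
where
$$
G_\La(M):=\frac1{\iota(\La)}\sum_{j:\,\La_j=\La}\ \sum_{\lambda,\mu}A_{j,\lambda}B_{j,\mu}\,\Psi_j\Bigl(M\mat{\lambda^{-1/2}}00{\mu^{-1/2}}\Bigr)\,g_j\ \in S_k(\La).
$$
For each $n$ these sums are finite. The form $G_\La(M)$ depends only on the $\La$-orbits of the columns of $M$, and it vanishes unless both columns are cuspidal.

Comparison with (\ref{sep}) shows that the functions $L(W_n,s)$ span the same space as the $X_i(s)$. So the $W_n$ span a finite-dimensional space. In particular there is a finite list of lattices such that every $W_n$ is a sum of cusp forms on lattices in the list.

\vskip 3mm\noindent
{\bf Step 2: non-arithmetic lattices contribute nothing.} Suppose $\La$ has finite index in its commensurator $\tilde\La$, and put
$$
\tilde G(M):=\sum_{\g\in\La\backslash\tilde\La}G_\La(\g M)|\g\ \in S_k(\La).
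$$
Since $\La$ is normal in $\tilde\La$, this also depends only on the $\La$-orbits of the columns of $M$. The contribution of $\La$ to $W_n$ is $n^{k/2-1}\sum\tilde G(M)|M$, summed over $\tilde\La\backslash\{\det M=n\}$. The lattices $M^{-1}\La M$ in this sum are pairwise incommensurable, and they are incommensurable with those arising from any other $\La$. By Lemma \ref{indep}, if $\tilde G(M)\neq0$ then $M^{-1}\La M$ is commensurable with a lattice in our finite list.

Suppose that $\tilde G(M)\neq0$ for some $M$ of positive determinant, with columns $\mathbf x,\mathbf y$. Choose unipotent $\g_1,\g_2\in\La$ fixing $\mathbf x,\mathbf y$ respectively, with $\g_1\mathbf y=\mathbf y+t_1\mathbf x$ and $\g_2\mathbf x=\mathbf x+t_2\mathbf y$ for some $t_1,t_2>0$. For $m\gqs0$ the matrix $M_m$ with columns $\mathbf x$ and $\g_2^m\g_1\mathbf y$ satisfies
$$
\tilde G(M_m)=\tilde G(M)\neq0,\qquad\det M_m=(1+mt_1t_2)\det M .
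$$
Since the list is finite, $M_m^{-1}\La M_m$ and $M_{m'}^{-1}\La M_{m'}$ are commensurable for some $m<m'$. Then $M_{m'}M_m^{-1}=t\tau$ with $t>1$ and $\tau\in\tilde\La$, and so $\tau\mathbf x=t^{-1}\mathbf x$. The discrete group $\tilde\La$ thus contains a hyperbolic and a parabolic element with a common fixed point, which is impossible. Hence $\tilde G=0$, and the terms attached to $\La$ may be deleted from (\ref{KR}).

\vskip 3mm\noindent
{\bf Step 3: only congruence forms occur.} Now $K$ is a combination of rational $R_j(g_j)$. The matrices $M$ occurring in $W_n$ are rational matrices times positive diagonal ones. So each $X_i$ is a finite sum of functions $r^sL(f,s)$ with $f\in\cS$. Since $\cE_k$ is stable under $s\leftrightarrow w$, the same holds for the $Y_i$. Therefore
\begin{equation}\label{pieces}
K=\sum_mr_m^s\,t_m^w\,K_{H_m},\qquad H_m\in\cS\otimes\cS,
\end{equation}
where we may take the pairs $(r_m,t_m)$ distinct modulo $\Q_{>0}\times\Q_{>0}$. Different $m$ then give double Dirichlet series with disjoint sets of frequencies. So Proposition \ref{rat} shows that each $H=H_m$ satisfies
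\begin{equation}\label{bal}
(\Pi\otimes1)H=(1\otimes\Pi)H
\end{equation}
for all equivariant $\Pi$, and that both sides vanish for the projection onto $(\cS^c)^\perp$. Thus $H\in\cS^c\otimes\cS^c$. It follows that $H=H_T$ for some $N$ and some endomorphism $T$ of $S:=S_k(\G(N))$.

\vskip 3mm\noindent
{\bf Step 4: $T$ is a Hecke operator.} By (\ref{span}) and Theorem \ref{A}, Proposition \ref{rat} also applies to the tensor $\sum_ff^\rho\otimes f$ of the identity map on $S$. Hence $\sum\Pi f^\rho\otimes f=\sum f^\rho\otimes\Pi f$. Applying $1\otimes T$ and comparing with (\ref{bal}) gives $T\Pi=\Pi T$ on $S$.

Let $\mathcal A$ be the span of the operators $f\mapsto P_N(f|\sigma)$ on $S$, for $\sigma\in\GL_2^+(\Q)$. It is an algebra that contains the identity and is closed under adjoints. Its commutant is therefore spanned by the orthogonal projections onto $\mathcal A$-stable subspaces $W\subseteq S$. For such a $W$, let $\tilde W\subseteq\cS$ be the span of its $\GL_2^+(\Q)$-translates. Then $P_N\tilde W=W$. By section \ref{tens}, the equivariant projection onto $\tilde W$ restricts on $S$ to the projection onto $W$.

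So $T$ commutes with the commutant of $\mathcal A$, and the double commutant theorem gives $T\in\mathcal A$. By (\ref{span}), $TP_N\in\cH$. Thus each $K_{H_m}$ in (\ref{pieces}) is a finite sum of functions $K_l^\phi$, and the proof is complete.
\end{proof}

\section{Applications of Theorems \ref{A} and \ref{B}}\label{apps}
\subsection{Hecke congruence groups and twists}
Let $\chi$ be any Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. Let $\cD_\chi(s)$ be the kernel for $S_k(\G_0(N),\chi)$, and let $T_l$ be the usual Hecke operator on this space, where $l$ need not be prime to $N$. Write $E^*_\kappa(z,v;\chi)$ for (\ref{eis}) with $\psi(c,d)=\chi(c)$ on $\Z^2$.

\begin{cor}
If $k=k_1+k_2\gqs1$ with $k_1\gqs0$ even, then for all $s,w\in\C$
$$
\sum_{l\gqs1}\bigl\langle T_l\cD_\chi(s),\cD_\chi(\bar w)\bigr\rangle e(lz)
=\frac{i^{k_2}\,[\SL_2(\Z):\G_0(N)]}{2\pi^{k/2}N^u}\,\pi_{hol}\Bigl(y^{-k/2}E^*_{k_1}(Nz,u)E^*_{k_2}(z,v;\chi)\Bigr).
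$$
\end{cor}
\begin{proof}
Let $\phi_1$ be the indicator function of $N\Z\times\Z$, and let $\phi_2(a,d)=\chi(a)$ on $\Z^2$. Then $\hat\phi_i=\phi_i$ and $E^*_{k_1}(z,u;\phi_1)=N^{-u}E^*_{k_1}(Nz,u)$. The operator $[\SL_2(\Z):\G_0(N)]\,T_l^\phi$ is the projection onto $S_k(\G_0(N),\chi)$ followed by $T_l$. Now apply Theorem \ref{A}.
\end{proof}

Additive twists in both variables are obtained in the same way. For $x_1,x_2\in\Q$, let $\phi$ be the indicator function of $\mat1{x_1}01M_2(\Z)\mat1{x_2}01$. Put $L^*(f,s;x):=\int_0^\infty f(x+iy)y^{s-1}\,dy$. Then
$$
K_l^\phi(s,w)=\sum_f\frac{\lambda_f(l)\,L^*(f,s;x_1)\,L^*(f,w;x_2)}{\s ff},
$$
summed over the normalized eigenforms of level one, where $T_lf=\lambda_f(l)f$. Splitting $\phi$ into residue classes, and then by parity, Theorem \ref{A} expresses this sum through Eisenstein series.

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{D}}
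\begin{proof}[Proof of Theorem \ref{C}]
A diagonal conjugation multiplies the inner product by a constant times an exponential. So (ii) implies (i), by Theorem \ref{B}.

Assume (i). The proof of Theorem \ref{B} gives (\ref{pieces}) for $K=K_{H_T}$, with each $H_m$ the tensor of an element of $\cH$. By Lemma \ref{indep}, the span of all cusp forms of weight $k$ is a direct sum over commensurability classes of lattices. The spaces $\cS|\delta(r)$, for $r\in\R_{>0}/\Q_{>0}$, are distinct summands. The nonzero tensor $H_T$ lies in the tensor product of two summands, so exactly one term of (\ref{pieces}) is nonzero. Conjugating $\G_1$ and $\G_2$ to remove the factor $r_m^st_m^w$ gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Every element of $\cH$ has its image in $\cS^c$, so Theorem \ref{C} with $T$ the identity shows that the condition is necessary. Conversely, suppose $0\neq S_k(\G)\subseteq S_k(\G(N))$. Then $\G$ is commensurable with $\SL_2(\Z)$ by Lemma \ref{indep}, and $P_\G=P_\G P_N$ lies in $\cH$ by (\ref{span}). So the condition is sufficient.

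For $k$ even and large, the Riemann-Roch theorem shows that the quotients of elements of $S_k(\G)$ generate the function field of the compactification of $\G\backslash\HH$. If $\G(N)$ fixes these quotients, then $\G(N)\subseteq\pm\G$. The reverse implication is immediate.
\end{proof}

\noindent
{\bf Remark.} The Hecke triangle groups of signature $(2,q,\infty)$ with $q=5$ or $7\lqs q<\infty$ are not arithmetic. So (\ref{DO}) has no analogue for them in any integer weight in which they have nonzero cusp forms. Theorem \ref{C} also has content at level one, where the operators $P_1TP_1$ with $T\in\cH$ are polynomials in the classical Hecke operators. It shows that, for normalized eigenforms $f,g\in S_k(\SL_2(\Z))$, the product $L^*(f,s)L^*(g,w)$ lies in $\cE_k$ if and only if $f=g$.

\end{document}
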